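# An Artin criterion for L-space surgeries on satellites by algebraic links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the whole region of rational L-space surgery slopes for every satellite of every knot in $S^3$ by an algebraic link or an iterated torus link. S. Rasmussen computed this region for a single torus link and approximated it from inside in general. Our answer comes from an extension of the Artin–Némethi criterion to plumbing trees of arbitrary signature, which compares the signature with the number of nodal domains of certain integral cycles. For an arbitrary link in an arbitrary 3-manifold, we show that the region is a locally finite union of rational boxes away from the rational longitudes. We also show that Turaev torsion recovers each component of its interior from any one of its points.

## 1. Introduction

A rational homology sphere $Z$ is an *L-space* if $\dim\widehat{HF}(Z)=|H_1(Z)|$. We use $\mathbb Z/2$ coefficients.

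**Definition 1.1.** Let $Y$ be a compact connected oriented 3-manifold bounded by $n$ tori, and put $\mathbb T=\prod_i\mathbb P(H_1(\partial_iY;\mathbb R))$. The *L-space region* $\mathcal L(Y)$ is the set of rational points of $\mathbb T$ whose Dehn fillings are L-spaces. We write $\mathcal B\subset\mathbb T$ for the closed set of $n$-tuples of lines that fail to span $H_1(Y;\mathbb R)$. Its rational points are the *rational longitudes*, whose fillings have $b_1>0$.

**Prior results.** For $n=1$, J. and S. Rasmussen [RR] showed that Turaev torsion and one interior slope determine $\mathcal L$. For graph manifolds, a recursion of S. Rasmussen [R1] tests any given slope. In [R2] she solved this recursion for torus-link satellites. For satellites by algebraic links and iterated torus links, she found subsets of the "monotone stratum" of $\mathcal L$ and left the other strata open.

Integer surgeries on two-component links are studied in [GN, Li]. Santoro and Zhou [SZ] recently computed $\mathcal L$ for all two-bridge links, and drew attention to how little is known about its shape in general.

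**Motivation.** Némethi [Ne] proved that a negative definite plumbing tree gives an L-space exactly when it passes Artin's test for rationality [Ar]. Surgeries on algebraic links are plumbed, but they are usually indefinite. Borodzik, Liu and Zemke [BLZ, §3] remark that they know of no indefinite version of Némethi's theorem. We supply one.

**Methods.** Our Floer-theoretic inputs are [RR], the classification of Seifert fibered L-spaces, and the gluing theorem of [HRW]. The main new step turns a family of slopes on the edges of a tree, similar to those used by Boyer and Clay [BC], into a single integral cycle. Counting sign changes to detect the signature is borrowed from the spectral theory of trees [Fi].

### 1.1. The criterion

A *plumbing tree* $\Gamma$ has weights $e_v$, which are integers except possibly at vertices of valence $\delta_v\le1$, where they may be rational. It describes a surgery $Y_\Gamma$ on a tree of unknots.

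Let $I$ be the matrix with diagonal $(e_v)$ and with entry $1$ for each edge. Write $\det\Gamma$ for its determinant and $b(\Gamma)$ for its number of positive eigenvalues. Negating all weights gives $-\Gamma$, and $Y_{-\Gamma}=-Y_\Gamma$.

**Definition 1.2.** A *cycle* is a vector $z=(z_v)$ of integers indexed by the vertices. It is *admissible* if
$$\operatorname{sgn}(z_v)\,(Iz)_v>1-\delta_v\qquad\text{whenever }z_v\ne0. \tag{1.1}$$
A *nodal domain* of $z$ is a maximal subtree on which $z$ is everywhere positive or everywhere negative. The *Artin index* $a(\Gamma)$ is the largest number of nodal domains of an admissible cycle.

We say that $\Gamma$ *splits* if some vertex of valence at least three has a branch of determinant zero that represents a solid torus. Section 2 gives a combinatorial test for this. In that case $Y_\Gamma$ is the connected sum of the manifolds described by the other branches at that vertex. So it suffices to treat trees that do not split.

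**Theorem 1.3.** *Suppose that $\Gamma$ does not split and $\det\Gamma\neq0$. Then $a(\pm\Gamma)\ge b(\pm\Gamma)$, and $Y_\Gamma$ is an L-space if and only if*
$$a(\Gamma)=b(\Gamma)\quad\text{and}\quad a(-\Gamma)=b(-\Gamma).$$

**Remarks.** A negative definite tree never splits, and for it the criterion reads $a(\Gamma)=0$. By [Ne], for integer weights this is equivalent to rationality.

The Artin index is nondecreasing in each weight. Hence, among nonsplit trees of a given shape and signature, a tree whose weights lie between those of two L-spaces is an L-space.

Splitting must be treated separately. Attach to one vertex a leaf of weight $0$ and the middle vertices of two chains $(-2,-1,-3)$. This describes $S^3$, but it has $b=1$ and $a\ge2$.

### 1.2. Satellites by algebraic links

Let $L$ be an $n$-component satellite of any knot $K\subset S^3$ by an algebraic link or an iterated torus link, in the sense of [R2]. Define a model companion $K_0$ as follows.

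- If $K$ is trivial, then so is $K_0$.
- If $K$ is a positive or negative L-space knot of genus $g>0$, then $K_0=T(2,\pm(2g+1))$, with the matching sign.
- Otherwise $K_0=T(2,3)\#T(2,3)$.

The corresponding satellite of $K_0$ is a graph link. By [EN], its components are fibers over vertices $v_1,\dots,v_n$ of a plumbing tree $\Gamma_0$ for $S^3$. When $L$ is itself algebraic, $\Gamma_0$ can be taken to be its embedded resolution graph. Let $m_i$ be the fiber framing of the $i$th component.

Given a slope $\alpha$, form $\Gamma_\alpha$ by attaching to $v_i$ a leaf $i$ of weight $\alpha_i-m_i$. Omit this leaf if $\alpha_i=\infty$. For $\alpha\in\mathbb Q^n$, let $\Lambda_\alpha$ be the linking matrix of $L$ with diagonal $\alpha$.

Let $Z^\pm$ be the set of cycles on $\pm\Gamma_\alpha$ satisfying (1.1) at the vertices of $\Gamma_0$. This set is the same for all $\alpha\in\mathbb Q^n$. Each $z\in Z^\pm$ defines an open orthant
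$$U_z^\pm=\{\alpha\in\mathbb Q^n:\ \pm(\alpha_i-m_i)>-z_{v_i}/z_i\ \text{ whenever }z_i\ne0\}.$$

**Theorem 1.4.**

*(i) For every $\alpha\in(\mathbb Q\cup\{\infty\})^n$, the surgery $S^3_\alpha(L)$ is an L-space if and only if $Y_{\Gamma_\alpha}$ is.*

*(ii) Suppose that $\alpha\in\mathbb Q^n$ and $\Gamma_\alpha$ does not split. Then $S^3_\alpha(L)$ fails to be an L-space if and only if either $\det\Lambda_\alpha=0$, or, for one choice of sign, $\alpha\in U_z^\pm$ for some $z\in Z^\pm$ with more than $b(\pm\Gamma_0)+b(\pm\Lambda_\alpha)$ nodal domains.*

At all other slopes, (i) and Theorem 1.3 apply after taking connected summands. Thus an exact description replaces the inner approximations of [R2, Theorems 1.6 and 1.7].

Any exact description has to encode a criterion for all trees. Indeed, successive blowups at generic points produce a resolution graph of any shape. Filling one transverse curve at each vertex then changes its weights by arbitrary integers.

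**Example: two transverse cusps.** Here $\Gamma_0$ is the chain $(-2,-1,-5,-1,-2)$. The leaves attach to the two $-1$ vertices, and $m_1=m_2=6$. Take $z=(-2,3,-1,1,-1)$ on the chain and $(-1,0)$ on the leaves. Then $z\in Z^-$ has six nodal domains, and $U_z^-=\{\alpha_1<3\}$. So no positive definite nonsplit surgery with $\alpha_1<3$ is an L-space.

### 1.3. Iterated torus-link satellites

For a large family the answer can be written with floor functions. Let $K$ be a positive L-space knot or the unknot, and describe the satellite by a tree $\Theta$ with root $r$. The vertex $v$ applies the pattern $T(n_vp_v,n_vq_v)$, in the Seifert framing, to one component produced by its parent. The root applies its pattern to $K$.

Let $I_v$ index the components produced at $v$ that survive in $L$, and set $y_i=1/(\alpha_i-p_vq_v)$ for $i\in I_v$. Put $N_r=2g(K)-1$, and $N_v=p_uq_u$ if $v$ has parent $u$. Call $\Theta$ *widely spaced* if
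$$p_v,q_v\ge2\ \text{ for all }v,\qquad q_r/p_r>N_r,\qquad q_v/p_v>N_v+4\ \text{ for }v\neq r.$$

We define integers $d_v$ and $t_v$, working toward the root. Below, $w$ runs over the children of $v$, and $\mathbf 1(\cdot)$ is $1$ if its argument is true and $0$ otherwise. Put
$$F_v(k)=\sum_{i\in I_v}\lceil ky_i\rceil+\sum_w\big(\lfloor k/d_w\rfloor+1\big),$$
with $F_v=-\infty$ if some $d_w=0$. If $F_v(1)\ne0$, set $d_v=3$. Otherwise let $\kappa_v$ be the least positive integer with $F_v(\kappa_v)<0$, and set
$$d_v=\min\{3,\ \lfloor(q_v-\kappa_v)/p_v\rfloor+1-N_v\}.$$
Finally, set
$$t_v=\sum_wt_w+\mathbf 1\Big(\sum_{i\in I_v}\lfloor y_i\rfloor<0\Big)-\mathbf 1\big(F_v(1)\le0\text{ and }d_v>0\big).$$

**Theorem 1.5.** *Let $\Theta$ be widely spaced. Suppose that $S^3_\alpha(L)$ is a rational homology sphere, that all $y_i$ are finite, and that every childless vertex has some $y_i\notin\mathbb Z$. Then $S^3_\alpha(L)$ is an L-space if and only if $t_r=0$ and $\sum_wt_w\le1$ at every vertex.*

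The excluded slopes reduce to smaller problems. An infinite $y_i$ splits the tree. A childless vertex whose $y_i$ are all integers is a solid torus, and acts as a surgery with coefficient $q_v/p_v+1/(p_v^2\sum y_i)$. For a single vertex, we recover the case $p>1$ of [R2, Theorem 1.2(ii)].

**Example: non-monotone strata.** Take the $T(np,nq)$-satellite with $n\ge2$, and replace its $i$th component by its $(p_i,q_i)$-cable, for every $i$. Assume that this is widely spaced, and put $\tau_i=p_iq_i-q_i+p_ipq$. A slope as in Theorem 1.5 gives an L-space exactly when
$$\alpha_i\ge\tau_i-p_i\ \text{ for all }i,\qquad\text{and}\qquad\alpha_i<\tau_i\ \text{ for at most one }i.$$
The strips $\tau_i-p_i\le\alpha_i<\tau_i$ lie outside the monotone stratum of [R2].

### 1.4. Arbitrary links

The regions in [R2] and [SZ] can require infinitely many rectangles. We show that, for any link, such rectangles can accumulate only at $\mathcal B$.

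Fix a Euclidean norm on each $H_1(\partial_iY;\mathbb R)$. Let $Q=\prod Q_i\subset\mathbb T\setminus\mathcal B$ be a product of closed arcs with rational endpoints. For $\alpha\in Q$, let $\phi_1,\dots,\phi_n\in H^1(Y;\mathbb R)$ be the basis dual to unit vectors spanning $\alpha_1,\dots,\alpha_n$. Let $C$ be the maximum of the Thurston norms $\|\phi_i\|$ over all $i$ and all $\alpha\in Q$.

Subdivide each $Q_i$ at the slopes of the integral classes of length at most $C$. This divides $Q$ into finitely many cells.

**Theorem 1.6.** *Let $Y$ be as in Definition 1.1.*

*(i) The set $\mathcal L(Y)\cap Q$ consists of the rational points of a union of closed cells. A closed cell belongs to this union if and only if all its vertices lie in $\mathcal L(Y)$.*

*(ii) Let $\mathcal O$ be the interior of the closure of $\mathcal L(Y)$ in $\mathbb T\setminus\mathcal B$. Each component of $\mathcal O$ is a component of $\mathbb T\setminus(\mathcal B\cup\overline{\mathcal W})$. Here $\mathcal W$ is a set, defined in Section 6, that depends only on the Turaev torsions of the fillings of $Y$ along $n-1$ boundary components.*

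In particular, if the closure of $\mathcal L(Y)$ in $\mathbb T$ misses $\mathcal B$, then $\mathcal L(Y)$ is a finite union of rational boxes.

Part (ii) needs one known point in each component. We do not know whether torsion and a single interior point determine all of $\mathcal L(Y)$ for a general link.

### 1.5. Organization

Section 2 collects the results we quote and fixes conventions. Section 3 studies the Artin index, and Section 4 proves Theorem 1.3. Section 5 treats satellites. Section 6, which uses only Section 2, treats arbitrary links.

## 2. L-space intervals, gluing, and branches

### 2.1. Quoted results

Let $M$ have torus boundary and $b_1(M)=1$, and let $\phi$ generate $H^1(M;\mathbb Z)$. Expand the Turaev torsion as $\sum a_h[h]$, with $a_h=0$ for $\phi(h)<0$ and $a_0\ne0$. Let $S$ be its support.

Call a slope *critical* if it is spanned by a class whose image in $H_1(M)$ is $x-y$, where $x\notin S$, $y\in S$ and $\phi(x)>\phi(y)$. We have $a_h=1$ whenever $\phi(h)>\|\phi\|$ [RR, Proposition 2.2]. So a primitive class $\mu$ of critical slope satisfies
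$$|\phi(\mu)|\le\|\phi\|.\tag{2.1}$$

**Theorem 2.1** ([RR, Proposition 1.3 and Theorem 1.6]). *The manifold $M$ has more than one L-space filling if and only if the core of some filling $Z$ has $\dim\widehat{HFK}=|H_1(Z)|$. In that case, either there are no critical slopes and $\mathcal L(M)$ is the complement of the longitude, or $\mathcal L(M)$ is a closed interval whose endpoints are consecutive critical slopes.*

Write $\mathcal L^\circ(M)$ for the interior of $\mathcal L(M)$.

**Theorem 2.2** ([HRW, Theorem 1.14]). *If $M$ and $M'$ have incompressible torus boundary, then $M\cup M'$ is an L-space if and only if $\mathcal L^\circ(M)\cup\mathcal L^\circ(M')$ contains every slope.*

**Theorem 2.3** ([JN, Na, LS]; see [R1, §1.1]). *A Seifert fibered space over $S^2$ with invariants $e\in\mathbb Z$ and $\beta_j\in\mathbb Q$, where $e+\sum\beta_j<0$, is an L-space if and only if $ek+\sum\lceil k\beta_j\rceil\le1$ for all integers $k\ge1$.*

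### 2.2. Branches

Removing an edge from $\Gamma$ leaves two rooted trees $T$ and $T'$, called *branches*. Correspondingly, $Y_\Gamma=M_T\cup M_{T'}$. If $v$ is the root of $T$, the components $T_j$ of $T-v$ are its *children*. A *node* is a vertex of valence at least three.

Parametrize slopes on $\partial M_T$ so that filling along $s$ adds $s$ to $e_v$. For $s\neq0,\infty$, this filling is $Y_{T[s]}$, where $T[s]$ is $T$ with a leaf of weight $-1/s$ attached at $v$. The fiber at $v$ has slope $\infty$, and the slope $s$ for $T$ is the slope $1/s$ for $T'$.

The longitude of $M_T$ is $-\det T/\det(T-v)$, and we write $\beta_T$ for its reciprocal. Since
$$\det\Gamma=\det T\det T'-\det(T-v)\det(T'-v'),$$
the two longitudes are defined and distinct when $\det\Gamma\ne0$.

Call $T$ *thin* if all its children are thin and at most one of them has $\beta_{T_j}\notin\mathbb Z$. In particular, a single vertex is thin. Otherwise call $T$ *thick*. A thick branch contains a node, and a thin branch represents a solid torus.

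Suppose that no node has a thin branch of determinant zero. Then every thick branch has incompressible boundary, by induction. Indeed, the Seifert piece at its root either has at least two boundary tori, with boundary-incompressible manifolds attached along all but one, or fibers over the disk with at least two singular fibers. It follows that $\Gamma$ splits exactly when some node has a thin branch of determinant zero.

## 3. Slope systems

### 3.1. From slopes to cycles

A *slope system* consists of a set $S$ of vertices, called its support, and rational numbers $\gamma_{vw}$ for $v\in S$ and $w$ adjacent to $v$. We require that
$$\gamma_{vw}\gamma_{wv}=1\ \text{ if }w\in S,\qquad\gamma_{vw}=0\ \text{ if }w\notin S.$$
An edge within $S$ is *positive* or *negative* according to the sign of $\gamma_{vw}$. A vertex $v\in S$ is *good* if it has a *witness*, meaning an integer $k\ge1$ with
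$$G_v(k):=e_vk+\sum_{w\sim v}\big(\lfloor k\gamma_{vw}\rfloor+1\big)>1.$$
The *score* of the system is the number of good vertices minus the number of positive edges.

**Lemma 3.1.** *The maximal score of a slope system is $a(\Gamma)$.*

*Proof.* An admissible cycle gives a system with $\gamma_{vw}=z_w/z_v$ and witnesses $|z_v|$. Its score is the number of nodal domains.

Conversely, take a system of maximal score with the smallest possible support. Consider deleting a vertex $w$ from $S$. Good neighbors across negative edges remain good. A neighbor across a positive edge may stop being good, but the loss of that edge compensates for this. So the score does not drop if $w$ is not good, or if some neighbor across a positive edge remains good.

By minimality, all vertices of $S$ are therefore good. Moreover, for any choice of witnesses $k_v$, the integers $n_{vw}=\lfloor k_v\gamma_{vw}\rfloor$ are nonzero on edges within $S$. Otherwise the edge would be positive, and $v$ would remain good after deleting $w$.

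Among such systems and witnesses, minimize $\sum k_v$. We claim that
$$k_v\le|n_{wv}|\quad\text{on every edge within }S.\tag{3.1}$$
To see this, lower $\gamma_{wv}$ to $n_{wv}/k_w$. Its sign is unchanged, so $\gamma_{vw}$ does not decrease and all witnesses remain valid. Now $k_0=|n_{wv}|$ satisfies $k_0\gamma_{vw}\in\mathbb Z$.

Each function $k\mapsto\lfloor k\gamma\rfloor+1$ is subadditive. Since $k_0\gamma_{vw}$ is an integer, the term for $w$ saves an additional $1$. So if $k_v>k_0$, then
$$1<G_v(k_v)\le G_v(k_0)+G_v(k_v-k_0)-1.$$
One of $k_0$ and $k_v-k_0$ is then a smaller witness, a contradiction. This proves (3.1).

On a positive edge, $n_{vw}n_{wv}\le k_vk_w$, so (3.1) forces $n_{vw}=k_w$. On a negative edge, (3.1) gives $n_{vw}\le-k_w$.

Since $\Gamma$ is a tree, we can choose signs $\epsilon_v$ on $S$ with $\epsilon_v\epsilon_w=\operatorname{sgn}\gamma_{vw}$. Put $z_v=\epsilon_vk_v$ on $S$ and $z_v=0$ elsewhere. Then, for $v\in S$,
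$$\epsilon_v(Iz)_v\ge G_v(k_v)-\delta_v>1-\delta_v.$$
Thus $z$ is admissible, and its number of nodal domains equals the score. ∎

### 3.2. Step functions of a branch

For the rest of this section, $\Gamma$ does not split and $\det\Gamma\neq0$.

Let $T$ be a branch with root $v$. For $s\in\mathbb Q$, let $h_T(s)$ be the maximal score of a system on $T$ that contains $v$ and has slope $s$ on the outgoing edge. That edge contributes to $G_v$, but is not counted as a positive edge. Let $h_T(\infty)$ be the maximal score of a system omitting $v$.

Write $h_j=h_{T_j}$ and $c_j(\gamma)=h_j(1/\gamma)-\mathbf 1(\gamma>0)$. For finite $s$, the definitions give
$$h_T(s)=\max_{\gamma_j\in\mathbb Q}\Big(\sum_jc_j(\gamma_j)+\mathbf 1(v\text{ is good})\Big),\qquad h_T(\infty)\ge\sum_jh_j(0).\tag{3.2}$$

It helps to unroll the circle of slopes. Write $s=-\cot\pi\vartheta$ with $\vartheta\in[0,1)$, and extend $h_T$ by $h_T(\vartheta+1)=h_T(\vartheta)+1$. We consider only angles of rational slopes, and numerical arguments such as $0$ and $\infty$ will always denote slopes.

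Taking reciprocals sends $\vartheta$ to $\frac12-\vartheta$, which is negative exactly when $s>0$. Lemma 3.1 therefore gives
$$a(\Gamma)\ge\max_\vartheta\big(h_T(\vartheta)+h_{T'}(\tfrac12-\vartheta)\big).\tag{3.3}$$
The inequalities in (3.2) and (3.3) overlook only systems omitting both ends of an edge. So they are equalities whenever $h(\infty)\le h(0)$ for the branches involved.

Let $b_T(s)$ be the number of positive eigenvalues of $T$ after adding $s$ to $e_v$, and let $b_T(\infty)=b(T-v)$. This function increases by one just after the longitude. Extending it in the same way, we obtain
$$b_T(\vartheta)=\lceil\vartheta-\lambda_T\rceil-1$$
for a lift $\lambda_T$ of the longitude.

If all children are nonsingular, completing the square gives
$$b_T(s)=\sum b(T_j)+\mathbf 1\Big(e_v+s+\sum\beta_{T_j}>0\Big).$$
If a child is singular, its null vector and $v$ span a hyperbolic plane, so $b_T(s)=\sum b(T_j)+1$. The same computation applies across an edge of $\Gamma$. Thus $b$ satisfies (3.2) and (3.3) with equality, if "good" is replaced by $e_v+s+\sum\gamma_j>0$.

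This last condition implies goodness, by taking $k$ large. Induction gives
$$h_T\ge b_T\qquad\text{and}\qquad a(\Gamma)\ge b(\Gamma).\tag{3.4}$$

Call $T$ *wild* if some vertex of $T$ has two children $B$ with $h_B(0)>b(B)$.

**Lemma 3.2.** *If $T$ is thin, then $h_T=b_T$. If $T$ is thick and not wild, then $h_T(\vartheta)=\lfloor\vartheta-\sigma_T\rfloor$ for some $\sigma_T\le\lambda_T$.*

*Proof.* For thick $T$, the assertion means that
$$h_T(s)=h_T(\infty)+\mathbf 1(s\ge s_T)$$
for finite $s$, with $s_T\in\mathbb Q\cup\{+\infty\}$. The bound on $\sigma_T$ then follows from (3.4).

We induct on $T$. By the inductive hypothesis, $h_T(\infty)=\sum h_j(0)$. Put $\beta_j=\beta_{T_j}$ for a thin child, and $\beta_j=1/s_{T_j}$ for a thick child. Substitution gives the following table.

| child | $c_j(\gamma)$ |
|---|---|
| thin, $\beta_j$ finite | $h_j(0)-\mathbf 1(\gamma\ge\beta_j)$ |
| thick, $\beta_j$ finite | $h_j(0)-\mathbf 1(\gamma>\beta_j)$ |
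| thin, $\beta_j=\infty$ | $h_j(0)$ |
| thick, $\beta_j=\infty$ | $h_j(0)-1$ |

A child of the third kind is the only child, because $\Gamma$ does not split. Taking $\gamma_j$ large then gives $h_T=b_T$, and $T$ is thin.

A child of the fourth kind has $h_j(0)>h_j(s)\ge b_{T_j}(s)=b(T_j)$ for small $s<0$. So there is at most one such child. If there is one, taking $\gamma_j$ large gives $h_T(s)=h_T(\infty)$ for all finite $s$. That is, $s_T=+\infty$.

Now suppose that all $\beta_j$ are finite. Giving up a unit in some $c_j$ can gain at most a unit at $v$. So we may take $\gamma_j=\beta_j$ for thick children, and $\gamma_j$ just below $\beta_j$ for thin ones. Put
$$f_j(k)=\lceil k\beta_j\rceil\ \text{ (thin)},\qquad f_j(k)=\lfloor k\beta_j\rfloor+1\ \text{ (thick)}.$$
Then
$$h_T(s)=h_T(\infty)+\mathbf 1\Big(e_vk+\lfloor ks\rfloor+\sum f_j(k)>0\text{ for some }k\ge1\Big).$$
For a single vertex, the condition is $e_v+s>0$, as required. Otherwise $e_v$ is an integer, and the condition is that $s\ge s(k)$ for some $k$, where
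$$s(k)=\frac{1-e_vk-\sum f_j(k)}k=-e_v-\sum\beta_j+\frac{1-\rho(k)}k.\tag{3.5}$$
Here $\rho(k)=\sum(f_j(k)-k\beta_j)$ is periodic. Its period divides a common denominator $D$ of the $\beta_j$.

If $T$ is thin, then $\rho<1$. The condition becomes $e_v+s+\sum\beta_j>0$, so $h_T=b_T$.

If $T$ is thick, then $\rho(k)\ge1$ for some $k$. Indeed, a thick child gives $\rho(D)\ge1$, while two nonintegral thin children give $\rho(1)+\rho(D-1)\ge2$. So $s(k)$ attains its infimum, and $s_T=\min_ks(k)$. ∎

Formula (3.5) is the recursion of [R1]. The function $h_T$ also records how far the endpoint has wound around the circle.

Suppose that $T$ is thick and neither $T$ nor $-T$ is wild. Put $\varepsilon_T=\lambda_T-\sigma_T\ge0$, and define
$$\tilde J_T=[\lambda_T-\varepsilon_T,\ \lambda_T+\varepsilon_{-T}].$$
Let $J_T$ be its image in the circle of slopes.

Away from the longitude, $b_T(\vartheta)+b_{-T}(1-\vartheta)$ equals the number $\#T$ of vertices. Hence $\lambda_T+\lambda_{-T}=-\#T$, and $\tilde J_T$ contains exactly
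$$h_T(\vartheta)+h_{-T}(1-\vartheta)-\#T$$
lifts of $\vartheta$. Applying (3.2) at the fiber slope gives
$$\#\{\text{lifts of }\infty\text{ in }\tilde J_T\}=\sum_{T_j\text{ thick}}\#\{\text{lifts of }0\text{ in }\tilde J_{T_j}\}.\tag{3.6}$$

## 4. Proof of Theorem 1.3

The inequalities $a(\pm\Gamma)\ge b(\pm\Gamma)$ follow from (3.4). We prove the equivalence by induction on the number of nodes.

**Case 1: every edge has a thin side.** Orient each edge away from a thin side, and let $v$ be a sink. All branches at $v$ are then thin.

Suppose that $\delta_v\le2$, so that $Y_\Gamma$ is a lens space. Either $\Gamma$ is a single vertex, or some edge has two thin sides. In both cases $a(\pm\Gamma)=b(\pm\Gamma)$, in the second by (3.3) and Lemma 3.2.

If $\delta_v\ge3$, all the $\beta_j$ at $v$ are finite and $Y_\Gamma$ is Seifert fibered. After reversing orientation if necessary, $e_v+\sum\beta_j<0$. The computation in Lemma 3.2 gives
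$$a(\Gamma)=b(\Gamma)+\mathbf 1\Big(e_vk+\sum\lceil k\beta_j\rceil>1\text{ for some }k\ge1\Big),\qquad a(-\Gamma)=b(-\Gamma).$$
Theorem 2.3 finishes this case.

**Case 2: some edge has two thick sides $T$ and $T'$.** Each tree $T[s]$ has fewer nodes than $\Gamma$.

We claim that $T[s]$ is nonsingular and does not split, for all but finitely many $s$. It is singular only at the longitude. A branch that splits it must contain the new leaf. If such a branch is thin, the side branches along its path to the new leaf are thin and nonsingular. Its invariant $\beta$ is then an invertible fractional linear function of $s$, and so is infinite for at most one $s$. This proves the claim.

The theorem therefore holds for almost all $T[s]$, and likewise for almost all $T'[s]$.

Suppose first that $T$ is wild at a vertex $u$. Using systems that omit $u$, together with (3.4), we get
$$a(\Gamma)\ge b(\Gamma-u)+2>b(\Gamma).\tag{4.1}$$
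The same argument applies to almost all $T[s]$. By induction, $\mathcal L^\circ(M_T)$ is empty. Since $\mathcal L^\circ(M_{T'})$ omits a longitude, Theorem 2.2 shows that $Y_\Gamma$ is not an L-space. This agrees with (4.1). The same reasoning applies if $-T$ or $\pm T'$ is wild.

Now suppose that none of $\pm T,\pm T'$ is wild. Glue $T$ to a thin branch $P$ to form a nonsingular, nonsplit tree. By (3.3) and Lemma 3.2, this tree has
$$a=\lceil\tfrac12-\lambda_P-\sigma_T\rceil-1,\qquad b=\lceil\tfrac12-\lambda_P-\lambda_T\rceil-1.$$
So $a>b$ exactly when the longitude of $P$ has a lift in $(\sigma_T,\lambda_T]$. Combining the two orientations gives
$$T\cup P\text{ fails the criterion}\iff\text{the longitude of }P\text{ has a lift in the interior of }\tilde J_T.\tag{4.2}$$

Take $P$ to be a leaf. By induction, $\mathcal L(M_T)$ agrees with the complement of $J_T$ outside a finite set. Both sets omit the longitude, so Theorem 2.1 gives
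$$\mathcal L^\circ(M_T)=(\mathbb Q\cup\{\infty\})\setminus J_T.\tag{4.3}$$
The same holds for $T'$. By Theorem 2.2, $Y_\Gamma$ is an L-space if and only if $J_T$ and $J_{T'}$ are disjoint.

In the angle coordinate of $T$, the arc $J_{T'}$ is the image of $[\lambda'-\varepsilon_{-T'},\lambda'+\varepsilon_{T'}]$, where $\lambda'=\frac12-\lambda_{T'}$. Let $\omega\in(0,1)$ be the fractional part of $\lambda_T-\lambda'$. The two arcs meet exactly when
$$\varepsilon_T+\varepsilon_{T'}\ge\omega\qquad\text{or}\qquad\varepsilon_{-T}+\varepsilon_{-T'}\ge1-\omega.$$
On the other hand, (3.3) and Lemma 3.2 give
$$a(\Gamma)=\lfloor\lambda'-\lambda_T+\varepsilon_T+\varepsilon_{T'}\rfloor,\qquad b(\Gamma)=\lfloor\lambda'-\lambda_T\rfloor.$$
So the first alternative says that $a(\Gamma)>b(\Gamma)$. Symmetrically, the second says that $a(-\Gamma)>b(-\Gamma)$. ∎

With the theorem proved, (4.2) and (4.3) hold for every thick branch $T$ of a nonsingular, nonsplit tree, provided that $\pm T$ are not wild.

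## 5. Satellites

### 5.1. Proof of Theorem 1.4

We may assume that $K$ is nontrivial when proving (i). Write $S^3_\alpha(L)=X_K\cup W$, where $X_K$ is the exterior of $K$ and $W$ is the filled pattern exterior.

If $\partial W$ is incompressible, Theorem 2.2 applies. Otherwise $W$ is the connected sum of a solid torus and a closed manifold. Either way, whether the union is an L-space depends on $K$ only through $\mathcal L(X_K)$.

By [OS], this set is $[2g-1,\infty]$, its negative, or $\{\infty\}$, and $K_0$ has the same set. (The Alexander polynomial of $T(2,3)\#T(2,3)$ has a coefficient $3$, so this knot has no nontrivial L-space surgery.) Surgery on the satellite of $K_0$ is $Y_{\Gamma_\alpha}$, which proves (i).

For (ii), the Schur complement of the unimodular block $\Gamma_0$ in $\Gamma_\alpha$ is $\Lambda_\alpha$, for suitable orientations of the components. Therefore
$$|\det\Gamma_\alpha|=|\det\Lambda_\alpha|,\qquad b(\pm\Gamma_\alpha)=b(\pm\Gamma_0)+b(\pm\Lambda_\alpha).$$
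At the new leaves, condition (1.1) says exactly that $\alpha\in U^\pm_z$. Now apply Theorem 1.3. ∎

### 5.2. Proof of Theorem 1.5

**Setup.** Choose $\Gamma_\alpha$ to have one node for each vertex of $\Theta$, and one more for $K_0$ if it is nontrivial. By hypothesis, it is nonsingular, its thin branches at nodes have finite $\beta$, and every branch containing a node is thick. In particular, it does not split.

Let $T_v$ be the branch rooted at the node $v$ whose outgoing edge points toward the companion, and put $\tilde J_v=\tilde J_{T_v}$. By (3.5) and (3.6), passing through a vertex of valence two merely changes the coordinate on $\tilde J_v$.

Write $(p,q)=(p_v,q_v)$, and choose $q^*$ with $qq^*\equiv-1\pmod p$. A slope on $\partial M_{T_v}$ is a surgery coefficient $\xi$ for the knot to which $v$ applies its pattern. Put
$$x=-\frac1{p(q-p\xi)}.$$
By [R2, Proposition 4.2 and Theorem 4.5], the node $v$ has Seifert invariants $-q^*/p$ and $y_i$. The slope $\xi$ has Seifert coordinate $q^*/p-x$ at $v$, and $1/(\xi-N_v)$ at the parent of $v$.

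Traverse $\tilde J_v$ in the direction of increasing $x$, hence decreasing $\xi$. Call its initial and final endpoints $\xi_-$ and $\xi_+$.

**Claim.** *Suppose that $\sum_wt_w\le1$ at $v$ and at all its descendants. Then $\pm T_v$ are not wild, and $\tilde J_v$ contains exactly $t_v$ lifts of $\xi=N_v$. If $v\ne r$, then also $N_v+3<\xi_-<\infty$ and $\min\{3,\xi_+-N_v\}=d_v$.*

We argue by induction. Wildness at $v$ would require two children with $t_w\ge1$, so it does not occur.

Let $y_w^\mp$ be the endpoints of $\tilde J_w$ in the Seifert coordinate at $v$. By induction, $y_w^-\in(0,1)$. Write $\{\cdot\}$ for the fractional part. Formula (3.5), applied in both orientations, gives
$$x_-=\min_k\frac1k\Big(\sum_i\lfloor ky_i\rfloor+\sum_w(\lceil ky^-_w\rceil-1)+1-\{-q^*k/p\}\Big),$$
$$x_+=\max_k\frac1k\big(F(k)+\{q^*k/p\}-1\big),\qquad F(k)=\sum_i\lceil ky_i\rceil+\sum_w(\lfloor ky_w^+\rfloor+1).$$
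If some $d_w=0$, then $x_+$ is instead the fiber slope. We record this as $F=x_+=-\infty$.

We have $y_w^+=1/d_w$, except that $y_w^+\in(0,\frac13]$ when $d_w=3$. Each summand of $F$ is subadditive. It follows that $F(1)=F_v(1)$, and that when this number is zero, $F$ first becomes negative at $\kappa=\kappa_v$.

Let $\bar x\in[-1/p,0)$ be the $x$-coordinate of $\xi=N_v$.

*The initial endpoint.* If $\sum\lfloor y_i\rfloor\ge0$, then $x_->0$. Otherwise, taking $k=1$ gives $x_-\le-1/p\le\bar x$. In both cases $(q-1)/p\le\xi_-<\infty$.

*The final endpoint.* If $F(1)>0$, then $x_+\ge1/p$. If $F(1)<0$, then $x_+\le-1<\bar x$. In both cases $(q-1)/p\le\xi_+<\infty$.

Now suppose that $F(1)=0$. By subadditivity, $\ell_k:=-F(k)\ge\lfloor k/\kappa\rfloor$, so $k<(\ell_k+1)\kappa$. Let $j_k\in\{1,\dots,p\}$ satisfy $qj_k\equiv k\pmod p$. Then
$$\xi_+=\min_k\Big(\frac qp-\frac k{p(j_k+p\ell_k)}\Big).$$
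Fix an integer $N$ with $q':=q-pN\ge1$. The $k$th term is at least $N$ exactly when $k\le q'(j_k+p\ell_k)$. We deduce two facts; compare [R2, Lemma 4.7 and Proposition 6.2].

(a) *We have $\xi_+>N$ if and only if $\kappa\le q'$.* If $\kappa>q'$, then the term with $k=q'$ equals $N$. If $\kappa\le q'$, then $k<(\ell_k+1)\kappa\le q'(j_k+p\ell_k)$ for every $k$.

(b) *If $q'\ge2$ and $\kappa\le q'+p$, then $\xi_+\ge N$.* Suppose that $k>q'(j_k+p\ell_k)$ for some $k$. The two sides are congruent modulo $p$, so
$$k\ge q'+p+pq'\ell_k\ge(\ell_k+1)(p+q')\ge(\ell_k+1)\kappa.$$
This is a contradiction.

For $v\ne r$, both facts apply to every $N\le N_v+3$. They give $\min\{3,\xi_+-N_v\}=d_v$. For every $v$, fact (a) and the preceding cases show that $x_+<\bar x$ if and only if $F_v(1)\le0$ and $d_v>0$.

By (3.6), the interval $\tilde J_v$ meets the fiber slope $\sum t_w$ times. It therefore meets $\bar x$ exactly
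$$\sum t_w+\mathbf 1(x_-\le\bar x)-\mathbf 1(x_+<\bar x)=t_v$$
times. This proves the claim.

**Conclusion.** Suppose that $\sum t_w\ge2$ at some vertex $v$, but at none of its descendants. If $T_v$ or $-T_v$ is wild, then (4.1) shows that the surgery is not an L-space. Otherwise $\tilde J_v$ contains two lifts of the fiber slope, so every other slope has a lift in its interior. The surgery is then not an L-space, by (4.2) if the opposite branch is thin, and by (4.3) and Theorem 2.2 if it is thick.

In the remaining case, the claim applies at the root. If $K$ is nontrivial, we get an L-space exactly when $J_r\subset(N_r,\infty)$. Since $\tilde J_r$ descends from a finite $\xi_-\ge N_r$, this means $t_r=0$.

If $K$ is trivial, then $N_r=-1$. By (4.2), we get an L-space exactly when no lift of $\xi=0$ is interior to $\tilde J_r$. Here $\xi_->0$, and (a) and (b) show that $\xi_+\notin(-1,0)$. So the condition is again $t_r=0$. ∎

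## 6. L-space regions of arbitrary links

By (2.1), the Thurston norm bounds the endpoints of a nondegenerate L-space interval. We need the same bound for isolated L-space slopes. The next lemma adapts an argument of Hedden [He] and J. Rasmussen [Ra] for knots of small genus.

**Lemma 6.1.** *Let $M$ and $\phi$ be as in Section 2.1. If $\mu\in\mathcal L(M)$ and $|\phi(\mu)|>\|\phi\|$, then $\mu\in\mathcal L^\circ(M)$.*

*Proof.* Consider the core of $Z=M(\mu)$. By the adjunction inequality (see [NW, §2]), $\phi$ varies by at most $\|\phi\|+|\phi(\mu)|<2|\phi(\mu)|$ on the support of its $\widehat{HFK}$.

The relative $\mathrm{Spin}^c$ structures over a fixed $\mathrm{Spin}^c$ structure of $Z$ differ by multiples of $\mu$. So the corresponding part of $\widehat{HFK}$ occupies at most two adjacent Alexander gradings, with groups $C_0$ and $C_1$.

On a reduced model of the knot complex over $\mathbb F_2[U,V]$, the differential therefore has the form
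$$\partial=U\partial_1+V\partial_2+UV(\cdots).$$
Here $\partial_1$ and $\partial_2$ map between $C_0$ and $C_1$ in opposite directions. The coefficient of $UV$ in $\partial^2=0$ gives $\partial_1\partial_2=\partial_2\partial_1=0$.

Each $\partial_i$ computes $\widehat{HF}(Z)$ in one $\mathrm{Spin}^c$ structure. Since $Z$ is an L-space, the two maps have the same rank $m$, and $\dim C_0+\dim C_1=2m+1$. The vanishing of both composites gives $\dim C_0\ge2m$ and $\dim C_1\ge2m$. Hence $m=0$.

Thus $\dim\widehat{HFK}=|H_1(Z)|$, and Theorem 2.1 applies. By (2.1), $\mu$ is not an endpoint of $\mathcal L(M)$. ∎

For a rational point $\alpha\notin\mathcal B$, let $M_i(\alpha)$ be the filling of $Y$ along all $\alpha_j$ with $j\ne i$. Define $\mathcal W$ to be the set of such $\alpha$ for which some $\alpha_i$ is critical for $M_i(\alpha)$.

*Proof of Theorem 1.6(i).* Let $\alpha\in Q$ be rational. The class $\phi_i$ descends to $M_i(\alpha)$ and spans its real first cohomology. Filling does not increase the Thurston norm of this class, because a dual surface can be capped off by disks. So its norm in $M_i(\alpha)$ is at most $C$.

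If $\mu$ is a primitive class of slope $\alpha_i$, then $|\phi_i(\mu)|$ is the length of $\mu$. By Lemma 6.1, an L-space slope of length greater than $C$ is therefore interior to $\mathcal L(M_i(\alpha))$.

The arc $Q_i$ misses the longitude of $M_i(\alpha)$. Hence $\mathcal L(M_i(\alpha))\cap Q_i$ is empty, a subdivision point, or a closed interval between subdivision points. The subdivision does not depend on the other coordinates of $\alpha$. So, for each edge of the subdivision, the following are equivalent:

- one interior rational point is an L-space slope;
- both endpoints are L-space slopes;
- all rational points of the closed edge are L-space slopes.

Applying this equivalence one coordinate at a time proves (i). The passage from vertices to cells is the kind of box convexity used in [SZ, §8].

*Proof of Theorem 1.6(ii).* By (i), the rational points of $\mathcal O$ are L-space slopes. Each is interior to its L-space interval in every coordinate direction. By Theorem 2.1, none lies in $\mathcal W$. Since $\mathcal O$ is open, it misses $\overline{\mathcal W}$.

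Let $x\notin\mathcal B$ be a boundary point of $\mathcal O$, and choose $Q$ containing $x$ in its interior. Among the top-dimensional cells containing $x$, some belong to the union in (i) and some do not. So there is one of each kind such that the two share a facet containing $x$.

The rational points in the relative interior of this facet are endpoints of nondegenerate L-space intervals, and hence lie in $\mathcal W$. Therefore $x\in\overline{\mathcal W}$. It follows that $\mathcal O$ is open and closed in $\mathbb T\setminus(\mathcal B\cup\overline{\mathcal W})$. ∎
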